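\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm,booktabs,array}
\usepackage[left=2cm,right=2cm,top=2.5cm,bottom=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\vp}{\varphi}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\MF}{\mathcal{F}}
\newcommand{\FL}{\mathcal{FL}}
\newcommand{\NEXP}{\mathrm{NEXPTIME}}
\newcommand{\Ne}{\mathit{Ne}}
\newcommand{\Eq}{\mathit{Eq}}
\newcommand{\Ax}{\mathit{Ax}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\hist}{\mathsf{h}}
\newcommand{\lft}{\leftarrow}
\newcommand{\rgt}{\rightarrow}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Exact complexity of bounded-variable fluted fragments\\
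  in classical logic and over finite Kripke frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  For every $k\ge3$, validity on a finite Kripke frame for the $k$-variable
  fluted fragment of modal predicate logic is co-$(k-2)$-$\NEXP$-complete, with
  or without counting quantifiers, equality and rigid constants.  Refuting
  models of $(k-2)$-fold exponential size are sufficient and, in general,
  necessary.  The result is new already for classical logic, where the best
  lower bound had $\lfloor k/2\rfloor$ exponentials and the best upper bound
  with counting had $k-1$.  The lower bound rests on certificates of inequality
  that are stored in tuples and checked with a single extra variable.  The
  upper bound rests on a compression lemma for colourings of tuples.  If the
  frame is given by a circuit, or ranges over all frames with at most $a\ge2$
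  successors per world, the complexity rises by exactly one exponential; the
  same holds for the two-variable and monadic fragments.
\end{abstract}

\section{Introduction}

In fluted logic, the arguments of an atom are the most recently quantified
variables, in the order of their quantification.  The logic is decidable, but
the known algorithms spend an exponential on almost every variable, and it has
been unclear how many of these exponentials are needed.  Pratt-Hartmann, Szwast
and Tendera~\cite{PST19} proved that satisfiability for the classical
$k$-variable fluted fragment, $k\ge3$, is $\lfloor k/2\rfloor$-$\NEXP$-hard and
belongs to $(k-2)$-$\NEXP$.  For $k\ge5$, the gap between these bounds has
remained open~\cite{PH23,Di26,Sh26}.  With counting quantifiers and equality,
the best upper bound is $(k-1)$-$\NEXP$~\cite{PH21,Ko25}, so there the gap opens
already at $k=3$.

Shkatov~\cite{Sh26} recently showed that the standard decidable fragments of
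classical logic keep their complexity when modal operators, interpreted over a
single finite Kripke frame, are added to them.  His transfer theorem assigns a
complexity class to every fragment it covers, except for the fluted fragments
with a bounded number of variables, which inherit both classical gaps.  He also
leaves open the complexity of fluted formulas with both counting quantifiers and
constants, and asks whether an extra exponential is unavoidable for succinctly
given frames and for classes of frames with boundedly many successors per world.
This paper closes both gaps and answers these questions, with circuits as the
succinct representation.

\paragraph{Main result.}  The terminology is explained in
Section~\ref{sec:prelim}.  Let $\exp_0(n):=n$ and
$\exp_{j+1}(n):=2^{\exp_j(n)}$, and put
\[
  \eta(k):=\max(1,k-2).
\]
Table~\ref{tab:summary} compares our results with the earlier bounds.

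\begin{theorem}[Modal fluted fragments]
  \label{thm:main}
  Let $k\ge2$, let $\fr F=\langle W,R\rangle$ be a finite Kripke frame, and let
  $\Gamma$ be the $k$-variable fluted fragment of modal predicate logic with
  any combination of counting quantifiers, equality and rigid constants.  The
  following hold both for expanding and for locally constant domains.
  \begin{itemize}
  \item[$(1)$] Validity on $\fr F$ for $\Gamma$ is
    $\mathrm{co}$-$\eta(k)$-$\NEXP$-complete, whether $\fr F$ is fixed or listed
    explicitly in the input.
  \item[$(2)$] Every sentence $\vp\in\Gamma$ that is not valid on $\fr F$ is
    refuted in a model over $\fr F$ with at most
    $\exp_{\eta(k)}(p(|W|+|\vp|))$ elements, for a polynomial $p$ depending only
    on $k$.  For every $n\ge1$, some non-valid sentence of $\Gamma$ of size
    $O(n^2)$ is refuted only in models with at least $\exp_{\eta(k)}(n)$
    elements.
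  \item[$(3)$] Validity for $\Gamma$ on a frame given in the input by a Boolean
    circuit is $\mathrm{co}$-$(\eta(k)+1)$-$\NEXP$-complete.  So is, for every
    $a\ge2$, validity on the class of frames in which every world has at most
    $a$ successors.
  \end{itemize}
\end{theorem}

The substance of (1) and (2) is classical.

\begin{theorem}[Classical fluted fragments]
  \label{thm:classical}
  For every $k\ge2$, satisfiability for the classical $k$-variable fluted
  fragment, with any combination of counting quantifiers, equality and
  constants, is $\eta(k)$-$\NEXP$-complete.  Satisfiable sentences have models
  of $\eta(k)$-fold exponential size, and the number of exponentials cannot be
  lowered.
\end{theorem}

\begin{table}[t]
  \caption{The number $j$ of exponentials in the class co-$j$-$\NEXP$ for
    validity.  The first three rows apply to classical logic and to explicitly
    given finite frames.  The last two apply to frames given by circuits and to
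    the classes $\Alt_a$, $a\ge2$.}
  \label{tab:summary}
  \centering\small
  \renewcommand{\arraystretch}{1.2}
  \begin{tabular}{@{}lll@{}}
    \toprule
    Fragment & Earlier bounds & Exact value\\
    \midrule
    fluted, $k\ge5$ variables
      & $\lfloor k/2\rfloor\le j\le k-2$ \cite{PST19,Sh26} & $k-2$\\
    fluted, $k\ge3$ variables, with counting
      & $\lfloor k/2\rfloor\le j\le k-1$ \cite{PH21,Sh26} & $k-2$\\
    the same, with constants & left open in \cite{Sh26} & $k-2$\\
    \midrule
    fluted, $k\ge3$ variables, without or with counting
      & $j\le k-1$ or $j\le k$, respectively \cite{Sh26} & $k-1$\\
    two-variable; monadic & $1\le j\le2$ \cite{Sh26} & $2$\\
    \bottomrule
  \end{tabular}
\end{table}

\paragraph{Contributions.}  The proofs have three ingredients.
\begin{itemize}
\item \emph{One variable per exponential.}  Following~\cite{PST19}, we encode
  large numbers by two mirror-image predicates indexed by smaller numbers, and
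  we generate all numbers by a successor axiom.  In~\cite{PST19}, comparing two
  numbers takes one more variable on each side of a tuple, so every exponential
  costs two variables.  We instead certify that two numbers \emph{differ}, by
  storing in the tuple a position at which they do.  This certificate is
  familiar from communication complexity~\cite{KN97} and from colour
  reduction~\cite{CV86}.  The new point is that it can be checked on the left
  and on the right in separate axioms, so that one extra variable serves both
  checks (Section~\ref{sec:lower}).
\item \emph{Counting is free.}  The upper bounds of~\cite{PST19,PH21,Ko25}
  remove variables one at a time.  Without counting, the process can stop at
  three variables~\cite{PST19}; with counting, it has so far been continued down
  to two.  We show that it can stop at three in this case too, by a recolouring
  argument related to the rewiring of~\cite{Ko25}.  Our construction is phrased
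  in terms of capped histograms, which~\cite{Sh26} uses for monadic formulas.
  Constants are absorbed by separating named from unnamed elements, as
  in~\cite{tCF05,Sh26} (Section~\ref{sec:upper}).
\item \emph{Worlds as bit positions.}  Exponentially many worlds can hold the
  bits of our smallest numbers, which raises the lower bound by one exponential
  (Section~\ref{sec:succinct}).
\end{itemize}

Section~\ref{sec:prelim} fixes the notation.  Sections~\ref{sec:lower}
and~\ref{sec:upper} prove Theorem~\ref{thm:classical}.
Section~\ref{sec:frames} derives parts (1) and (2) of Theorem~\ref{thm:main},
and Section~\ref{sec:succinct} proves part (3).  Section~\ref{sec:conclusion}
lists what remains open.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Syntax and semantics}

Terms are variables $x_1,x_2,\ldots$ and individual constants.  We write
$x_{i..j}$ for $x_i,\ldots,x_j$.  A \emph{fluted $m$-atom} is $\bot$ or an atom
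$P(\bar t)$ or $t_1=t_2$ whose variables, read from left to right, are
$x_{i..m}$ for some $i\le m+1$; constants may occupy any argument places.  The
sets $\MF_+^{[m]}$, $m\ge0$, are the least sets such that $\MF_+^{[m]}$ contains
the fluted $m$-atoms, is closed under $\to$ and $\square$, and contains
$\exists^{\ge M}x_{m+1}\,\psi$ whenever $\psi\in\MF_+^{[m+1]}$ and $M\ge1$.  The
\emph{thresholds} $M$ are written in binary, and $|\vp|$ is the size of $\vp$.
The other connectives, including exclusive disjunction $\oplus$, as well as
$\Diamond$, $\exists$ and $\forall$, are the usual abbreviations.

As usual, we consider validity and satisfiability for members of $\MF_+^{[0]}$,
which we call \emph{fluted sentences}.  Those with variables among $x_{1..k}$
form the fragment $\MF_+^k$.  Its members without equality, constants and
thresholds above $1$ form $\MF^k$.  The $\square$-free parts of these fragments
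are $\FL_+^k$ and $\FL^k$.  It suffices to prove lower bounds for $\MF^k$ and
$\FL^k$, and upper bounds for $\MF_+^k$ and $\FL_+^k$.

The free variables of $\psi\in\MF_+^{[m]}$ form a final segment of $x_{1..m}$,
whose length we denote by $\alpha(\psi)$.  If $\psi$ is classical and $\bar a$
has length at least $\alpha(\psi)$, then $\fr A\models\psi[\bar a]$ means that
$\psi$ is true in $\fr A$ when its free variables receive the \emph{last}
$\alpha(\psi)$ entries of $\bar a$.  Thus,
$\fr A\models(\exists^{\ge M}x\,\theta)[\bar a]$ iff
$\fr A\models\theta[\bar ab]$ for at least $M$ elements $b$.

The modal semantics is that of~\cite{Sh26}.  An \emph{$\mathit{xd}$-model} over a
frame $\fr F=\langle W,R\rangle$ gives each world $w$ a non-empty domain $D_w$,
with $D_w\subseteq D_v$ whenever $wRv$, and interprets each predicate letter at
$w$ by a relation on $D_w$.  It is a \emph{$\mathit{cd}$-model} if $D_w=D_v$
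whenever $wRv$.  Each constant denotes one element, which belongs to every
domain.  Equality is identity, quantifiers at $w$ range over $D_w$, and
$\square\psi$ is true at $w$ if $\psi$ is true at all successors of $w$.  The
\emph{elements} of a model are those of $\bigcup_wD_w$.  Throughout, $d$ is
$\mathit{xd}$ or $\mathit{cd}$.  A sentence is \emph{valid} on a frame, or a
class of frames, if it is false at no world of any $d$-model over it.

\subsection{Tilings}

The class $j$-$\NEXP$ consists of the problems decidable in nondeterministic
time $\exp_j(p(n))$ for some polynomial $p$.  Hardness refers to polynomial-time
many-one reductions.  We put $[N]:=\{0,\ldots,N-1\}$.

A \emph{tiling instance of length $n\ge1$} consists of a finite set $T$,
relations $\mathit{Hor},\mathit{Ver}\subseteq T^2$, and tiles
$t_0,\ldots,t_{n-1}\in T$.  For $N\ge n$, an \emph{$N$-tiling} is a map
$f\colon[N]^2\to T$ such that $f(i,0)=t_i$ for $i<n$ and, with addition modulo
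$N$, all pairs $\langle f(i,i'),f(i+1,i')\rangle$ are in $\mathit{Hor}$ and all
pairs $\langle f(i,i'),f(i,i'+1)\rangle$ are in $\mathit{Ver}$.  We use the
following standard consequence, by padding, of \cite[Theorem~6.1.2]{BGG97}.

\begin{proposition}
  \label{prop:tiling}
  For every $j\ge1$, it is $j$-$\NEXP$-hard to decide whether a given tiling
  instance, of length $n$, has an $\exp_j(n)$-tiling.
\end{proposition}

\section{The lower bound}
\label{sec:lower}

\subsection{Window sentences}

A \emph{window sentence of width $\ell$} has the form
$\forall x_1\cdots\forall x_{\ell-1}\,Qx_\ell\,\theta$, where
$Q\in\{\forall,\exists\}$ and $\theta$ is a Boolean combination of atoms
$P(x_{i..j})$ with $1\le i\le j\le\ell$.  Such sentences are made fluted by
appending idle arguments to predicate letters, as in~\cite{PST19}.

\begin{lemma}
  \label{lem:window}
  Fix $k$.  From a conjunction $\chi$ of window sentences of width at most $k$,
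  one can compute in polynomial time a sentence of $\FL^k$ of size $O(|\chi|)$
  that is satisfiable over the same domains as $\chi$.
\end{lemma}

\begin{proof}
  For each $r$-ary letter $P$ of $\chi$ and $1\le e\le k-r$, take a fresh letter
  $P^e$ and add the fluted conjunct
  \begin{equation}
    \label{eq:pad}
    \forall x_{1..r}\Bigl(\bigl(P(x_{1..r})\to\forall x_{r+1..r+e}\,P^e(x_{1..r+e})\bigr)
    \wedge\bigl(\neg P(x_{1..r})\to\forall x_{r+1..r+e}\,\neg P^e(x_{1..r+e})\bigr)\Bigr).
  \end{equation}
  It defines $P^e$ as $P$ with $e$ idle arguments.  In each window sentence, of
  width $\ell$, replace every atom $P(x_{i..j})$ with $j<\ell$ by the equivalent
  fluted $\ell$-atom $P^{\ell-j}(x_{i..\ell})$.
\end{proof}

\subsection{Registers and tests}
\label{sec:registers}

Fix $h\ge0$ and $n\ge1$.  Put $N_{-1}:=n$ and $N_j:=2^{N_{j-1}}$, so that
$N_j=\exp_{j+1}(n)$.  The bits of a number in $[N_j]$ are indexed by
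$[N_{j-1}]$, bit $0$ being the least significant.

A \emph{register $X$ of level $j\le h$ and arity $r\ge1$} is a group of predicate
letters that, in every structure, gives each $r$-tuple $\bar a$ a \emph{value}
$X(\bar a)\in[N_j]$.  For each $j<h$, we distinguish a unary register $V_j$ of
level $j$, the \emph{ruler}, whose values serve as bit positions at level $j+1$.
\begin{itemize}
\item A register of level $0$ consists of $r$-ary letters $X_0,\ldots,X_{n-1}$.
  Bit $p$ of $X(\bar a)$ is $1$ iff $X_p(\bar a)$ holds.
\item A register of level $j\ge1$ consists of two $(r+1)$-ary letters $X^{\lft}$
  and $X^{\rgt}$.  Bit $p$ of $X(\bar a)$ is $1$ iff $X^{\rgt}(\bar ab)$ holds
  for some $b$ with $V_{j-1}(b)=p$.
\end{itemize}

We now describe several kinds of objects and their axioms.  To \emph{create} an
object is to introduce its letters, write down its axioms, and create the tests
and certificates that these axioms mention.  An axiom displayed without
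quantifiers is universally closed.  In the axioms for level $j\ge1$, the symbols
$V$, $V'$ and $Z$ stand for $V_{j-1}$, $V'_{j-1}$ and $Z_{j-1}$; the last two
are introduced under \emph{Rulers} below.

\paragraph{Inequality tests.}  Let $X$ and $Y$ be registers of level $j$ and of
arities $s,t\le\ell$.  The test $\Ne_{X,Y}(x_{1..\ell})$, of level $j$ and
\emph{length} $\ell$, is meant to imply that the value of $X$ on the first $s$
arguments differs from the value of $Y$ on the last $t$.  For $j=0$, it is the
formula
\[
  \bigvee_{p<n}\bigl(X_p(x_{1..s})\oplus Y_p(x_{\ell-t+1..\ell})\bigr).
\]
For $j\ge1$, it is an atom with a fresh $\ell$-ary letter.  It comes with a
further fresh $\ell$-ary letter $B$, a fresh $\ell$-ary register $P$ of level
$j-1$, called its \emph{certificate}, and the axioms
\begin{align}
  \Ne_{X,Y}(x_{2..\ell+1})&\to\Ne_{V,P}(x_{1..\ell+1})\vee
    \bigl(X^{\lft}(x_{1..s+1})\leftrightarrow B(x_{2..\ell+1})\bigr),\tag{N1}\\
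  \Ne_{X,Y}(x_{1..\ell})&\to\Ne_{P,V}(x_{1..\ell+1})\vee
    \bigl(Y^{\rgt}(x_{\ell-t+1..\ell+1})\leftrightarrow\neg B(x_{1..\ell})\bigr).\tag{N2}
\end{align}
Informally, $P$ holds a position at which the two values differ, and $B$ holds
the bit of the first value at that position.

\paragraph{Registers.}  A register of level $0$ has no axioms.  An $r$-ary
register $X$ of level $j\ge1$ has the axiom
\begin{equation}
  \Ne_{V,V}(x_{1..r+2})\vee
  \bigl(X^{\lft}(x_{1..r+1})\leftrightarrow X^{\rgt}(x_{2..r+2})\bigr).\tag{R}
\end{equation}

\paragraph{Equality tests.}  Let $X$ and $Y$ be unary registers of level $j$.  For
$j=0$, the test $\Eq_{X,Y}(x_1,x_2)$ is $\neg\Ne_{X,Y}(x_1,x_2)$.  For $j\ge1$,
it is an atom with a fresh letter and the axiom
\begin{equation}
  \Eq_{X,Y}(x_2,x_3)\to\Ne_{V,V}(x_{1..4})\vee
  \bigl(X^{\lft}(x_1,x_2)\leftrightarrow Y^{\rgt}(x_3,x_4)\bigr).\tag{E}
\end{equation}

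\paragraph{Counters.}  A \emph{counter} of level $j$ is a pair
$\langle X,X'\rangle$ of unary registers of level $j$ with one more axiom.  For
$j=0$, the axiom is
$\bigwedge_{p<n}\bigl(X'_p(x_1)\leftrightarrow(X_p(x_1)\oplus\bigwedge_{q<p}X_q(x_1))\bigr)$.
For $j\ge1$, it is
\begin{equation}
  \Ne_{V',V}(x_{1..3})\vee\Bigl(\bigl(X^{\rgt}(x_2,x_3)\oplus{X'}^{\rgt}(x_2,x_3)\bigr)
  \leftrightarrow\bigl(Z(x_3)\vee(X^{\lft}(x_1,x_2)\wedge\neg{X'}^{\lft}(x_1,x_2))\bigr)\Bigr).\tag{C}
\end{equation}

\paragraph{Rulers.}  The ruler $V_j$ belongs to a counter
$\langle V_j,V'_j\rangle$ and has the axiom
\begin{equation}
  \forall x_1\exists x_2\,\Eq_{V'_j,V_j}(x_1,x_2).\tag{V}
\end{equation}
It also has a \emph{zero test} $Z_j(x_1)$.  For $j=0$, this is the conjunction
of the negated atoms of $V_0$.  For $j\ge1$, it is an atom with a fresh letter
and the axioms $Z_j(x_1)\to\neg V_j^{\rgt}(x_1,x_2)$ and
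$\forall x_1\exists x_2\,(Z_j(x_1)\vee V_j^{\rgt}(x_1,x_2))$.

\medskip
Let $\Omega$ be the conjunction of the axioms obtained by creating
\begin{itemize}
\item the rulers $V_0,\ldots,V_{h-1}$;
\item two counters $\langle F,F'\rangle$ and $\langle G,G'\rangle$ of level $h$;
\item equality tests, and inequality tests of length $2$, for the pairs
  $\langle F,F\rangle$, $\langle F',F\rangle$, $\langle G,G\rangle$ and
  $\langle G',G\rangle$.
\end{itemize}

\begin{lemma}[Width]
  \label{lem:width}
  For fixed $h$, the sentence $\Omega$ has size $O(n^2)$ and is computable in
  time polynomial in $n$.  Its conjuncts are window sentences of width at most
  $h+3$, and of width at most $2$ if $h=0$.
\end{lemma}

\begin{proof}
  Define the \emph{weight} of an inequality test as its level plus its length.
  A test of level $j\ge1$ and length $\ell$ creates two tests of level $j-1$ and
  length $\ell+1$.  If $j\ge2$, it also creates, through the axiom (R) of its
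  certificate, a test of level $j-2$ and length $\ell+2$.  All three have weight
  $j+\ell$ and level below $j$.  Hence, the process terminates, and the number
  of objects is bounded in terms of $h$.  Each axiom has size $O(n^2)$.

  Every other inequality test has length $2$ and level at most $h$, or comes from
  (R) for a unary register, from (E) or from (C), and so has length at most $4$
  and level at most $h-1$.  Thus, all weights are at most $h+3$.  An axiom of
  width above $2$ contains an inequality test on all of its variables, so its
  width is at most $h+3$.  If $h=0$, there are no such axioms.
\end{proof}

\begin{lemma}[Soundness]
  \label{lem:sound}
  In every model of $\Omega$, the following hold for the objects of each level
  $j\le h$.
  \begin{itemize}
  \item[$(1)$] If $j\ge1$, then each of $X^{\lft}(b\bar a)$ and
    $X^{\rgt}(\bar ab)$ holds iff bit $V_{j-1}(b)$ of $X(\bar a)$ is $1$.
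  \item[$(2)$] If $\Ne_{X,Y}(a_1,\ldots,a_\ell)$ holds, then
    $X(a_1,\ldots,a_s)\ne Y(a_{\ell-t+1},\ldots,a_\ell)$.
  \item[$(3)$] If $\Eq_{X,Y}(a,a')$ holds, then $X(a)=Y(a')$.
  \item[$(4)$] If $\langle X,X'\rangle$ is a counter, then
    $X'(a)\equiv X(a)+1\pmod{N_j}$.
  \item[$(5)$] If $j<h$, then $V_j$ takes every value in $[N_j]$, and $Z_j(a)$
    holds iff $V_j(a)=0$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Induction on $j$.  At each level, (5) follows from (3) and (4): by (V), the
  set of values of $V_j$, which is non-empty, is closed under adding $1$ modulo
  $N_j$; the claim about $Z_j$ is immediate from the definitions.  For $j=0$,
  items (2)--(4) are clear.  Let $j\ge1$.

  (1): If $V(b)=V(b')$, then $\Ne_{V,V}(b\bar ab')$ fails, by IH.  So, by (R),
  $X^{\lft}(b\bar a)$ and $X^{\rgt}(\bar ab')$ have the same truth value.  Hence,
  for fixed $\bar a$, the truth values of $X^{\lft}(b\bar a)$ and
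  $X^{\rgt}(\bar ab)$ coincide and depend only on $V(b)$.  The claim follows from
  the definition of $X(\bar a)$.

  (2): Suppose that $\Ne_{X,Y}(\bar a)$ holds, and let $p:=P(\bar a)\in[N_{j-1}]$,
  where $P$ is the certificate.  By IH, there is $b$ with $V(b)=p$, and both
  $\Ne_{V,P}(b\bar a)$ and $\Ne_{P,V}(\bar ab)$ fail.  By (N1) at $b\bar a$ and
  (1), bit $p$ of $X(a_1,\ldots,a_s)$ is $1$ iff $B(\bar a)$ holds.  By (N2) at
  $\bar ab$ and (1), bit $p$ of $Y(a_{\ell-t+1},\ldots,a_\ell)$ is $1$ iff
  $B(\bar a)$ fails.

  (3): Given $p\in[N_{j-1}]$, choose $b$ with $V(b)=p$.  By IH,
  $\Ne_{V,V}(b,a,a',b)$ fails, so, by (E) and (1), $X(a)$ and $Y(a')$ agree at
  bit $p$.

  (4): Given $p\in[N_{j-1}]$, choose $b$ and $b'$ with $V(b')=p$ and
  $V(b)\equiv p-1\pmod{N_{j-1}}$.  By IH, $V'(b)=V(b')$, and so
  $\Ne_{V',V}(b,a,b')$ fails.  By (C), (1) and IH, the numbers $X(a)$ and $X'(a)$
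  differ at bit $p$ iff either $p=0$, or bit $p-1$ is $1$ in $X(a)$ and $0$ in
  $X'(a)$.  By induction on $p$, they differ at bit $p$ iff all lower bits of
  $X(a)$ are $1$.  This is the rule for adding $1$.
\end{proof}

Call a test \emph{exact} in a model if the implication in
Lemma~\ref{lem:sound}(2) or (3) is an equivalence for it.

\begin{lemma}[Standard model]
  \label{lem:standard}
  The sentence $\Omega$ has a model with universe $[N_h]^2$ in which
  $F(\langle i,i'\rangle)=i$, $G(\langle i,i'\rangle)=i'$, and all tests are
  exact.
\end{lemma}

\begin{proof}
  We first prescribe the intended values of all registers.  Those of $F$ and $G$
  are as stated, $V_j(\langle i,i'\rangle):=i\bmod N_j$, and the second register
  of each counter is the successor of the first.  The remaining registers are
  certificates, which we treat from the highest level downwards.  When a test
  $\Ne_{X,Y}$ of level $j\ge1$ is reached, the registers $X$ and $Y$, being of
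  level $j$, have already been treated.  Make $\Ne_{X,Y}(\bar a)$ true iff the
  two values it compares differ.  If they do, let $P(\bar a)$ be a position at
  which they differ, and make $B(\bar a)$ true iff the first value has $1$ at
  this position.  Otherwise, put $P(\bar a):=0$ and make $B(\bar a)$ false.

  Interpret the letters of registers of level $0$ as the bits of the intended
  values, and those of higher levels by Lemma~\ref{lem:sound}(1), read as a
  definition in terms of intended values.  The intended rulers are surjective,
  so, by induction on the level, the actual values are the intended ones.
  Interpret the letters $\Eq_{X,Y}$ and $Z_j$ according to their intended
  meaning.

  All tests are now exact, and (V) and the axioms for zero tests and for counters
  of level $0$ hold.  Each of (N1), (N2), (R), (E) and (C) has a disjunct that is
  an inequality test of level $j-1$.  If this disjunct is false, the two
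  positions it compares are equal.  The equivalence in the axiom then holds,
  given the antecedent if there is one: in (N1) and (N2) by the choice of $P$ and
  $B$, in (R) and (E) because the same bit of the same number is read twice, and
  in (C) by the rule for adding $1$.
\end{proof}

\subsection{Encoding tilings}

\begin{theorem}[Lower bound]
  \label{thm:lower}
  For every $k\ge2$, satisfiability for $\FL^k$ is $\eta(k)$-$\NEXP$-hard.
  Moreover, for every $n\ge1$, there is a satisfiable $\FL^k$-sentence of size
  $O(n^2)$ all of whose models have at least $\exp_{\eta(k)}(n)$ elements.
\end{theorem}

\begin{proof}
  Let $h:=\eta(k)-1$.  Then $N_h=\exp_{\eta(k)}(n)$ and, by
  Lemma~\ref{lem:width}, the conjuncts of $\Omega$ have width at most $k$.  Given
  a tiling instance of length $n$, take a monadic letter $t$ for each $t\in T$,
  and monadic letters $I_0,\ldots,I_{n-1}$.  All tests below have the arguments
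  $x_1,x_2$.  Put $\mathit{Right}:=\Eq_{F',F}\wedge\Eq_{G,G}$ and
  $\mathit{Up}:=\Eq_{F,F}\wedge\Eq_{G',G}$.  Let $\Theta$ be the conjunction of
  the following window sentences:
  \begin{align}
    &\forall x_1\exists x_2\,\mathit{Right},\qquad
     \forall x_1\exists x_2\,\mathit{Up},\tag{T1}\\
    &\forall x_1\textstyle\bigvee_{t\in T}t(x_1),\tag{T2}\\
    &\forall x_1\forall x_2\,\bigl(t(x_1)\wedge t'(x_2)\to\Ne_{F',F}\vee\Ne_{G,G}\bigr)
      &&\text{for }\langle t,t'\rangle\notin\mathit{Hor},\tag{T3}\\
    &\forall x_1\forall x_2\,\bigl(t(x_1)\wedge t'(x_2)\to\Ne_{F,F}\vee\Ne_{G',G}\bigr)
      &&\text{for }\langle t,t'\rangle\notin\mathit{Ver},\tag{T4}\\
    &\exists x_1\,I_0(x_1),\qquad\forall x_1\,\bigl(I_i(x_1)\to t_i(x_1)\bigr)
      &&\text{for }i<n,\tag{T5}\\
    &\forall x_1\exists x_2\,\bigl(I_i(x_1)\to I_{i+1}(x_2)\wedge\mathit{Right}\bigr)
      &&\text{for }i<n-1.\tag{T6}
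  \end{align}

  Suppose that $f$ is an $N_h$-tiling.  In the model of
  Lemma~\ref{lem:standard}, make each $t$ true exactly on $f^{-1}(t)$ and each
  $I_i$ true exactly at $\langle i,0\rangle$.  Since the tests are exact, we
  obtain a model of $\Omega\wedge\Theta$.

  Conversely, take a model of $\Omega\wedge\Theta$, and call
  $\langle F(a),G(a)\rangle$ the \emph{point} of an element $a$.  By (T1) and
  Lemma~\ref{lem:sound}(3),(4), every member of $[N_h]^2$ is the point of some
  element.  By (T5) and (T6), there are elements $a_0,\ldots,a_{n-1}$ whose
  points are horizontally consecutive and such that $t_i(a_i)$ holds; these
  points are distinct, as $n\le N_h$.  Using (T2), choose for each point an
  element with that point and a tile true of this element, taking $a_i$ and
  $t_i$ for the point of $a_i$.  By Lemma~\ref{lem:sound}(2),(4), both tests in
  (T3) fail for the elements chosen at horizontally consecutive points, so their
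  tiles are related by $\mathit{Hor}$.  The same holds for (T4) and
  $\mathit{Ver}$.  Translating the point of $a_0$ to $\langle0,0\rangle$ gives an
  $N_h$-tiling.

  Hardness now follows from Lemma~\ref{lem:window} and
  Proposition~\ref{prop:tiling}.  For the second claim, apply
  Lemma~\ref{lem:window} to the conjunction of $\Omega$ and (T1), which is
  satisfiable and has only models with at least $N_h^2$ elements.
\end{proof}

\section{The upper bound}
\label{sec:upper}

\subsection{Compressing colourings}

Let $f\colon U\to E$ be a map, which we view as a colouring, and let $K\ge1$.  The
\emph{$K$-capped histogram} $\hist_K(f)$ sends each $t\in E$ to
$\min(K,|f^{-1}(t)|)$.  A sum of cardinals, capped at $K$, is determined by its
summands capped at $K$.  Hence, equality of capped histograms persists when the
cap is lowered or colours are merged.  For a tuple $\bar u$, we write $\bar u^-$
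for $\bar u$ without its first entry, and we say that $\bar u$ \emph{stutters} if
its last two entries are equal.

\begin{lemma}[Lifting]
  \label{lem:lift}
  Let $f\colon B\to E$, $g\colon U\to E$ and $g'\colon U\to E'$, where $E'$ is
  finite, and suppose that $\hist_L(f)=\hist_L(g)$ for $L:=K|E'|$.  Then there is
  $\pi\colon B\to U$ with $g\circ\pi=f$ and $\hist_K(g'\circ\pi)=\hist_K(g')$.
\end{lemma}

\begin{proof}
  It suffices to construct $\pi$ separately from $f^{-1}(t)$ to $g^{-1}(t)$, for
  each $t\in E$.  If these sets have the same finite size, take a bijection.
  Otherwise, both have at least $L$ elements, so some $g'$-colour $t'$ occurs at
  least $K$ times in $g^{-1}(t)$.  Form $S\subseteq g^{-1}(t)$ by keeping $K$
  elements of each $g'$-colour, or all of them if there are fewer.  Then
  $|S|\le L$.  Map a subset of $f^{-1}(t)$ bijectively onto $S$, and send the rest
  of $f^{-1}(t)$ to an element of $S$ of colour $t'$.
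\end{proof}

The next lemma is where an exponential is saved: the subset that it requires can
be chosen of size polynomial in the number of colours and in the cap.

\begin{lemma}[Recolouring]
  \label{lem:recolour}
  Let $e\colon U^2\to E$, where $E$ is finite, be such that $e(a,b)$ determines
  whether $a=b$.  For $t\in E$, let
  $S_t:=\{b\in U: e(a,b)=t\text{ for some }a\in U\}$.  Suppose that $B\subseteq U$
  contains, for each $t$, either all or at least $K|E|$ elements of $S_t$.  Then,
  for every $a\in B$, there is a map $\sigma_a\colon B\to U$ such that
  \begin{itemize}
  \item[$(1)$] $\sigma_a(b)=b$ iff $a=b$;
  \item[$(2)$] the colourings $b\mapsto e(\sigma_a(b),b)$ of $B$ and
    $u\mapsto e(a,u)$ of $U$ have the same $K$-capped histogram.
  \end{itemize}
\end{lemma}

\begin{proof}
  Call $e(a,u)$ the \emph{old colour} of $u$.  Form $S\subseteq U$ by keeping $K$
  elements of each old colour, or all of them if there are fewer.  Then
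  $|S|\le K|E|$.  Also, $a\in S$, since no other element has the old colour of
  $a$.

  Let $u\in S\setminus B$ have old colour $t$.  Then $S_t\not\subseteq B$, and so
  \[
    |(S_t\cap B)\setminus S|\ge K|E|-|S\cap B|\ge|S\setminus B|.
  \]
  We can therefore choose greedily, for all $u\in S\setminus B$, pairwise distinct
  \emph{substitutes} $u^*\in B\setminus S$ with $u^*\in S_{e(a,u)}$.  Choose
  $\sigma_a(u^*)$ so that $e(\sigma_a(u^*),u^*)=e(a,u)$.  For all other $b\in B$,
  put $\sigma_a(b):=a$.

  For (1), only substitutes need checking.  As $u\ne a$, the equality
  $e(\sigma_a(u^*),u^*)=e(a,u)$ gives $\sigma_a(u^*)\ne u^*$; and $u^*\ne a$,
  since $a\in S$.  For (2), under the new colouring, $S\cap B$ and the
  substitutes together carry each colour exactly as often as $S$ did under the
  old one.  Every other element of $B$ keeps its old colour and lies outside $S$,
  so this colour has already reached the cap.
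\end{proof}

\begin{lemma}[Compression]
  \label{lem:compress}
  Let $k\ge3$, $M\ge1$ and $U\ne\varnothing$.  For $0\le r\le k$, let $c_r$ be a
  colouring of $U^r$ with at most $\tau$ colours.  Suppose that $c_r(\bar u)$
  determines $c_{r-1}(\bar u^-)$ if $r\ge1$, and determines whether $\bar u$
  stutters if $r\ge2$.  Then there are a non-empty $B\subseteq U$ with
  $|B|\le\exp_{k-3}(6M\tau^2)^2$ and maps $\rho_r\colon B^r\to U^r$, for
  $0\le r\le k$, such that, for all $\bar b\in B^r$,
  \begin{itemize}
  \item[$(\mathrm a)$] if $r\ge1$, then
    $c_{r-1}(\rho_r(\bar b)^-)=c_{r-1}(\rho_{r-1}(\bar b^-))$;
  \item[$(\mathrm b)$] if $r\ge2$, then $\bar b$ stutters iff $\rho_r(\bar b)$
    does;
  \item[$(\mathrm c)$] if $r<k$, then the colourings
    $b\mapsto c_{r+1}(\rho_{r+1}(\bar bb))$ of $B$ and
    $u\mapsto c_{r+1}(\rho_r(\bar b)u)$ of $U$ have the same $M$-capped
    histogram.
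  \end{itemize}
\end{lemma}

\begin{proof}
  \textit{Refining the colours.}  We define colourings $e_r$ of $U^r$, with
  finite ranges $E_r$, and caps $K_r$.  Put $e_k:=c_k$, $e_{k-1}:=c_{k-1}$ and
  $K_k:=M$.  For $r=k-1,\ldots,2$, put
  \begin{equation}
    \label{eq:refine}
    K_r:=K_{r+1}|E_{r+1}|,\qquad
    e_{r-1}(\bar u):=\bigl\langle c_{r-1}(\bar u),\
    \hist_{K_r}(u\mapsto e_r(\bar uu))\bigr\rangle.
  \end{equation}

  \smallskip\noindent\textit{The set $B$.}  Apply the notation of
  Lemma~\ref{lem:recolour} to $e:=e_2$.  Put into $B$ exactly
  $\min(|S_t|,K_2|E_2|)$ elements of $S_t$ for each $t\in E_2$, and also $M$
  elements of each $c_1$-colour, or all of them if there are fewer.

  To bound $|B|$, let $\lambda_r:=K_r|E_r|$, $\Lambda_0:=M\tau^2$ and
  $\Lambda_{i+1}:=2^{3\Lambda_i}$.  Then $\lambda_{k-1}\le\Lambda_0$.  For
  $2\le r\le k-2$,
  \[
    \lambda_r\le\lambda_{r+1}\cdot\tau\cdot(K_{r+1}+1)^{|E_{r+1}|}
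    \le\lambda_{r+1}\cdot\tau\cdot2^{\lambda_{r+1}}.
  \]
  As $\tau\le\Lambda_i$, induction gives $\lambda_{k-1-i}\le\Lambda_i$.  As
  $6\Lambda_{i+1}\le2^{6\Lambda_i}$, it also gives
  $6\Lambda_i\le\exp_i(6\Lambda_0)$.  Hence,
  $|B|\le\lambda_2^2+M\tau\le2\Lambda_{k-3}^2\le\exp_{k-3}(6M\tau^2)^2$.

  \smallskip\noindent\textit{The maps.}  Let $\rho_0$ and $\rho_1$ be the
  inclusions.  Then (a) holds for $r=1$, and (c) holds for $r=0$ by the choice of
  $B$.  For $r=2,\ldots,k$, we construct $\rho_r$ satisfying (b) and the
  following two conditions:
  \begin{align}
    e_{r-1}(\rho_r(\bar b)^-)&=e_{r-1}(\rho_{r-1}(\bar b^-))
      &&\text{for }\bar b\in B^r,\tag{A$_r$}\\
    \hist_{K_r}\bigl(b\mapsto e_r(\rho_r(\bar ab))\bigr)
      &=\hist_{K_r}\bigl(u\mapsto e_r(\rho_{r-1}(\bar a)u)\bigr)
      &&\text{for }\bar a\in B^{r-1}.\tag{H$_r$}
  \end{align}
  These imply the remaining cases of (a) and (c), since $e_r$ refines $c_r$ and
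  $K_r\ge M$.

  For $r=2$, put $\rho_2(a,b):=\langle\sigma_a(b),b\rangle$, with $\sigma_a$ given
  by Lemma~\ref{lem:recolour} for $e_2$ and $K_2$.  Condition (A$_2$) is trivial,
  and (b) and (H$_2$) are the conclusions of that lemma.

  Suppose that $\rho_r$ has been constructed, with $2\le r<k$.  Fix
  $\bar b\in B^r$ and let $\bar u:=\rho_r(\bar b)$.  For $b\in B$ and $u\in U$,
  put
  \[
    f(b):=e_r(\rho_r(\bar b^-b)),\qquad g(u):=e_r(\bar u^-u),\qquad
    g'(u):=e_{r+1}(\bar uu).
  \]
  By (H$_r$) and~\eqref{eq:refine}, $\hist_{K_r}(f)$ is the second component of
  $e_{r-1}(\rho_{r-1}(\bar b^-))$.  By~\eqref{eq:refine}, $\hist_{K_r}(g)$ is the
  second component of $e_{r-1}(\bar u^-)$.  By (A$_r$), the two are equal.  As
  $K_r=K_{r+1}|E_{r+1}|$, Lemma~\ref{lem:lift} gives $\pi\colon B\to U$ with
  $g\circ\pi=f$ and $\hist_{K_{r+1}}(g'\circ\pi)=\hist_{K_{r+1}}(g')$.  Put
  \[
    \rho_{r+1}(\bar bb):=\bar u\,\pi(b).
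  \]
  The two properties of $\pi$ are precisely (A$_{r+1}$) and (H$_{r+1}$).  Lastly,
  $\bar u^-\pi(b)$ and $\rho_r(\bar b^-b)$ have the same $e_r$-colour, so one
  stutters iff the other does.  By (b) for $r$, the latter stutters iff
  $\bar b^-b$ does.  Since $r\ge2$, this gives (b) for $r+1$.
\end{proof}

\subsection{Small models}

\begin{theorem}[Small model property]
  \label{thm:small}
  Let $k\ge3$, and let $\chi\in\FL_+^k$ be a satisfiable sentence with $s$
  distinct subformulas, $m$ constants and thresholds at most $M\ge1$.  Then
  $\chi$ has a model with at most
  \[
    m+\exp_{k-3}(6M\tau^2)^2
  \]
  elements, where $\tau:=2^{s(m+1)^k+1}$.  For fixed $k$, this bound is
  $(k-2)$-fold exponential in a polynomial of $s$, $m$ and $\log M$.
\end{theorem}

\begin{proof}
  Let $\fr A\models\chi$.  Let $C$ be the set of elements denoted by the constants
  of $\chi$, and let $U$ be the set of the remaining elements.  If
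  $U=\varnothing$, then $\fr A$ is small enough; so assume otherwise.

  A \emph{pattern} is a word over $C\cup\{*\}$.  If a pattern $\omega$ has $r'$
  stars and $\bar u\in U^r$ with $r\ge r'$, let $\omega(\bar u)$ be the tuple
  obtained by filling the stars, in order, with the last $r'$ entries of
  $\bar u$.  For $r\le k$, let $c_r(\bar u)$ record
  \begin{itemize}
  \item the set of pairs $\langle\psi,\omega\rangle$ such that $\psi$ is a
    subformula of $\chi$, $\omega$ is a pattern of length $\alpha(\psi)$ with at
    most $r$ stars, and $\fr A\models\psi[\omega(\bar u)]$;
  \item if $r\ge2$, whether $\bar u$ stutters.
  \end{itemize}
  These colourings satisfy the hypotheses of Lemma~\ref{lem:compress}, which
  gives $B$ and $\rho_0,\ldots,\rho_k$.

  Let $\fr B$ have the universe $B\cup C$ and interpret constants as $\fr A$ does.
  Every tuple over $B\cup C$ is uniquely of the form $\omega(\bar b)$, where
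  $\bar b\in B^r$ and $\omega$ has exactly $r$ stars.  For a predicate letter $P$,
  put $\omega(\bar b)\in P^{\fr B}$ iff $r\le k$ and
  $\omega(\rho_r(\bar b))\in P^{\fr A}$.  We claim that, for every subformula
  $\psi$ of $\chi$, every pattern $\omega$ of length at least $\alpha(\psi)$ with
  exactly $r\le k$ stars, and every $\bar b\in B^r$,
  \begin{equation}
    \label{eq:truth}
    \fr B\models\psi[\omega(\bar b)]\iff\fr A\models\psi[\omega(\rho_r(\bar b))].
  \end{equation}
  For $\psi=\chi$, this gives $\fr B\models\chi$, as required.

  For each $\psi$, it suffices to prove~\eqref{eq:truth} for patterns of length
  exactly $\alpha(\psi)$.  Indeed, let $\omega'$ be the suffix of $\omega$ of that
  length, let it have $r'$ stars, and let $\bar b'$ consist of the last $r'$
  entries of $\bar b$.  Passing from $\omega,\bar b$ to $\omega',\bar b'$ does not
  change the left-hand side.  Nor does it change the right-hand side: as the
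  colour of a tuple determines those of its suffixes, repeated use of (a) shows
  that the suffix of $\rho_r(\bar b)$ of length $r'$ has the same $c_{r'}$-colour
  as $\rho_{r'}(\bar b')$.

  We proceed by induction on $\psi$.  For an atom $P(\bar t)$, the claim is the
  definition of $P^{\fr B}$, applied to the pattern obtained by inserting the
  values of the constants of $\bar t$ into $\omega$.  For an equality atom, it
  follows from (b) if both terms have values outside $C$.  If exactly one has,
  both sides are false, and if neither has, both sides compare the same elements.
  The cases of $\bot$ and $\to$ are immediate.

  Let $\psi=\exists^{\ge M'}x\,\theta$, so that $M'\le M$ and
  $r\le\alpha(\psi)<k$.  By IH for the patterns $\omega c$ with $c\in C$, the two
  sides have the same witnesses in $C$.  For $u\in U$, whether $u$ is a witness on
  the right is a property of the colour $c_{r+1}(\rho_r(\bar b)u)$.  By IH for
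  the pattern $\omega*$, an element $b\in B$ is a witness on the left iff the
  colour $c_{r+1}(\rho_{r+1}(\bar bb))$ has this same property.  By (c), the
  numbers of witnesses outside $C$ on the two sides are equal or are both at
  least $M$.  This proves~\eqref{eq:truth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
  The lower bounds are given by Theorem~\ref{thm:lower}.  The bound on models is
  given by Theorem~\ref{thm:small}, since $\FL_+^2\subseteq\FL_+^3$.  A structure
  with $N$ elements can be guessed, and $\chi$ evaluated in it, in time
  $(N+1)^{O(|\chi|)}$, which is $\eta(k)$-fold exponential if $N$ is.
\end{proof}

The equality-free $k$-variable adjacent fragment contains $\FL^k$, and its
satisfiability problem is in $(k-2)$-$\NEXP$ for $k\ge3$~\cite{BKP23}.  Thus,
Theorem~\ref{thm:lower} determines its complexity too.

\begin{corollary}
  For every $k\ge3$, satisfiability for the $k$-variable adjacent fragment
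  without equality is $(k-2)$-$\NEXP$-complete.
\end{corollary}

\section{Finite Kripke frames}
\label{sec:frames}

We use the translation of~\cite[Sections~3 and~6]{Sh26}.  Let
$\fr F=\langle W,R\rangle$ be finite and $\vp\in\MF_+^k$.  For each $w\in W$, take
a monadic letter $D_w$ and a copy $P^w$ of each predicate letter $P$.  The map
$\ST_w$ replaces $P$ with $P^w$ in atoms, fixes $\bot$ and equalities, commutes
with $\to$, and satisfies
\[
  \ST_w(\square\psi)=\bigwedge_{wRv}\ST_v(\psi),\qquad
  \ST_w(\exists^{\ge M}x\,\psi)=\exists^{\ge M}x\,(D_w(x)\wedge\ST_w(\psi)).
\]
Let $\Ax^{\mathit{xd}}$ be the conjunction of the sentences
$\exists x_1\,D_w(x_1)$, $D_w(c)$ and $\forall x_1\,(D_w(x_1)\to D_v(x_1))$, for
all $w\in W$, all constants $c$ of $\vp$ and all successors $v$ of $w$.  Let
$\Ax^{\mathit{cd}}$ also contain the converse inclusions.

\begin{lemma}[Translation lemma, \cite{Sh26}]
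  \label{lem:st}
  For every cardinal $\kappa$, the sentence $\vp$ is false at $w$ in some
  $d$-model over $\fr F$ with at most $\kappa$ elements iff
  $\Ax^d\wedge\neg\ST_w(\vp)$ has a model with at most $\kappa$ elements.
\end{lemma}

\begin{proof}
  A $d$-model gives a model of $\Ax^d$ on the set of its elements, in which $D_v$
  is the domain of $v$ and $P^v$ is the extension of $P$ at $v$.  A model of
  $\Ax^d$ gives a $d$-model, by restricting each $P^v$ to $D_v$.  In both cases,
  induction on $\psi$ shows that a tuple from $D_v$ satisfies $\psi$ at $v$ iff it
  satisfies $\ST_v(\psi)$.  The step for $\square$ uses the inclusions between
  domains.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(1)$ and $(2)$]
  The sentence $\Ax^d\wedge\neg\ST_w(\vp)$ belongs to $\FL_+^k$, has the constants
  of $\vp$, and has thresholds at most $2^{|\vp|}$.  It may be exponentially long,
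  but it has only $O(|W|^2|\vp|)$ distinct subformulas: each of the formulas
  $\ST_v(\psi)$, for $v\in W$ and a subformula $\psi$ of $\vp$, contributes
  $O(|W|)$ new ones.  Theorem~\ref{thm:small} and Lemma~\ref{lem:st} give the
  upper bound in (2).  The upper bound in (1) follows by guessing a Kripke model
  of that size and evaluating $\vp$ in it.

  A $\square$-free sentence is false at a world iff it is false in the classical
  structure at that world.  Moreover, any classical structure can be placed at
  all worlds of $\fr F$ to form a $\mathit{cd}$-model.  Hence, both lower bounds
  follow from Theorem~\ref{thm:lower} by negating its sentences.
\end{proof}

\begin{remark}[Unboundedly many variables]
  The bound of Theorem~\ref{thm:small} is uniform in $k$, and we may take
  $k\le\max(3,|\vp|)$.  So the full fluted fragment with counting quantifiers,
  equality and constants is decidable over $\fr F$ in time bounded by a tower of
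  exponentials of height linear in the size of the input.  By the lower bound
  of~\cite{PST19}, it is $\mathrm{TOWER}$-complete.
\end{remark}

\section{Succinct frames and bounded alternativity}
\label{sec:succinct}

A Boolean circuit with $2m$ inputs describes the frame whose worlds are the
$m$-bit words and whose accessibility relation is computed by the circuit.  For
$a\ge2$, let $\Alt_a$ be the class of frames in which every world has at most $a$
successors.

\begin{lemma}
  \label{lem:modal}
  Fix $a\ge2$ and $k\ge2$, and let $N:=\exp_{\eta(k)+1}(n)$.  From a tiling
  instance of length $n$, one can compute in polynomial time a sentence
  $\vp\in\MF^k$ such that
  \begin{itemize}
  \item[$(1)$] if the instance has an $N$-tiling, then $\vp$ is true at the root
    of a $\mathit{cd}$-model over the full $a$-ary tree of depth $n$;
  \item[$(2)$] if $\vp$ is true at a world of an $\mathit{xd}$-model over a frame
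    in $\Alt_a$, then the instance has an $N$-tiling.
  \end{itemize}
  For $k=2$, the sentence can instead be taken to be a monadic two-variable
  sentence, not necessarily fluted, without counting quantifiers, equality and
  constants.
\end{lemma}

\begin{proof}
  \textit{The tree.}  We force a tree in the usual way (cf.~\cite{La77}).  Take
  proposition letters $q_0,\ldots,q_{a-1}$.  Put $[b]\psi:=\square(q_b\to\psi)$ for
  $b\in\{0,1\}$, put $\boxplus\psi:=\square(q_0\vee q_1\to\psi)$, and let
  \[
    \mathit{Tree}:=\bigwedge_{i<n}\boxplus^i\bigwedge_{b<a}
    \Diamond\Bigl(q_b\wedge\bigwedge_{b'\ne b}\neg q_{b'}\Bigr).
  \]
  Suppose that $\mathit{Tree}$ is true at a world $w$ of a model over a frame in
  $\Alt_a$.  We define worlds $w_u$, not necessarily distinct, for binary words
  $u$ of length at most $n$.  Let $w_\varepsilon:=w$.  For $|u|<n$, the world
  $w_u$ has exactly $a$ successors, and each $q_b$ is true at exactly one of
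  them; for $b\in\{0,1\}$, let $w_{ub}$ be that successor.  Then $[b]\psi$ is true
  at $w_u$ iff $\psi$ is true at $w_{ub}$, and $\boxplus^i\psi$, for
  $i\le n-|u|$, is true at $w_u$ iff $\psi$ is true at all $w_{uu'}$ with
  $|u'|=i$.  We identify words of length $n$ with numbers in $[2^n]$, most
  significant bit first.

  \smallskip\noindent\textit{Level $0$.}  We repeat the construction of
  Section~\ref{sec:lower} with $h:=\eta(k)-1$ and $N_{-1}:=2^n$, so that $N_h=N$.
  The universe is $D_w$, and letters are read at $w$, with one exception.  An
  $r$-ary register $X$ of level $0$ is now a single $r$-ary letter, and bit $p$ of
  its value on $\bar a$ is $1$ iff $X(\bar a)$ is true at $w_p$.  The tests of
  level $0$ become
  \[
    \Ne_{X,Y}(x_{1..\ell}):=\neg{\boxplus^n}\bigl(X(x_{1..s})\leftrightarrow
    Y(x_{\ell-t+1..\ell})\bigr),\qquad Z_0(x_1):={\boxplus^n}\neg V_0(x_1).
  \]
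  A counter $\langle X,X'\rangle$ of level $0$ receives a fresh monadic letter $K$
  and the following axiom, in which $K$, $X$ and $X'$ all have the argument
  $x_1$:
  \[
    \forall x_1\Bigl(K\wedge\bigwedge_{i<n}\boxplus^i\Bigl(([0]K\leftrightarrow K)\wedge
    \bigl([1]K\leftrightarrow(K\wedge[0]{\boxplus^{n-i-1}}X)\bigr)\Bigr)\wedge
    {\boxplus^n}\bigl(X'\leftrightarrow(X\oplus K)\bigr)\Bigr).
  \]
  By induction on $|u|$, the first two conjuncts say that $K$ holds of an element
  at $w_u$ iff all bits of its $X$-value below the position $u0\cdots0$ are $1$.
  The third then says that $X'=X+1$ modulo $N_0$.

  Let $\vp_0$ be the conjunction of $\mathit{Tree}$ and of the resulting versions
  of $\Omega$ and $\Theta$; it has polynomial size.  The proofs of
  Lemma~\ref{lem:sound} and Theorem~\ref{thm:lower} use level $0$ only through the
  exactness of its tests and the correctness of its counters.  Hence, they give
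  (2) for $\vp_0$.  In the full $a$-ary tree with a constant domain, the worlds
  $w_u$ are distinct.  So registers of level $0$ can be given arbitrary values,
  and each $K$ can be interpreted as just described.  Hence, the proofs of
  Lemma~\ref{lem:standard} and Theorem~\ref{thm:lower} give (1) for $\vp_0$.  If
  $k=2$, then $h=0$, so $\vp_0$ has two variables and only nullary and monadic
  letters.  This proves the last claim.

  \smallskip\noindent\textit{Flutedness.}  Pad the atoms with variables as in
  Lemma~\ref{lem:window}, and add each sentence~\eqref{eq:pad} both as it stands
  and prefixed with $\boxplus^n$.  The result $\vp$ belongs to $\MF^k$.  Every
  atom that needs padding is evaluated at $w$ or at one of the worlds $w_p$, on
  elements of $D_w\subseteq D_{w_p}$, so (2) is preserved.  Interpreting each
  $P^e$ at every world as $P$ with idle arguments preserves (1).
\end{proof}

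\begin{proof}[Proof of Theorem~\ref{thm:main}$(3)$]
  By Lemma~\ref{lem:modal}, $\neg\vp$ is valid on $\Alt_a$ iff the instance has no
  $N$-tiling.  For $a=2$, the same holds for validity on the single frame with the
  worlds $0,\ldots,2^{n+1}-1$ in which each $i$ with $1\le i<2^n$ has the
  successors $2i$ and $2i+1$, and other worlds have none.  This frame is the
  binary tree of depth $n$ together with an isolated world, and a circuit for it
  is computable in time polynomial in $n$.  The lower bounds follow from
  Proposition~\ref{prop:tiling}.

  For the upper bounds, we argue as in~\cite[Section~8]{Sh26}.  A frame given by a
  circuit can be listed in exponential time.  A sentence $\vp$ that is false at a
  world of a model over a frame in $\Alt_a$ remains false there when the model is
  restricted to the worlds reachable in at most $|\vp|$ steps.  There are at most
  $(a+1)^{|\vp|}$ of these, so the restricted frame, which is again in $\Alt_a$,
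  can be guessed in exponential time.  In either case, it remains to apply
  part~(1) to an input of exponential size.
\end{proof}

\begin{corollary}[Two-variable and monadic fragments]
  Validity on a frame given by a circuit, and validity on $\Alt_a$ for $a\ge2$,
  are $\mathrm{co}$-$2$-$\NEXP$-complete for the two-variable fragment and for the
  monadic fragment, with or without counting quantifiers and equality.
\end{corollary}

\begin{proof}
  For these fragments, validity on a finite frame listed in the input is in
  co-$\NEXP$ \cite[Theorem~1.1 and Table~1]{Sh26}.  The upper bounds follow as in
  the preceding proof.  The lower bounds follow from the last claim of
  Lemma~\ref{lem:modal}.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Beyond the third, every variable of a fluted sentence costs exactly one
exponential, both in time and in the size of models.  Counting quantifiers,
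equality, constants and an explicitly given finite frame add no further
exponential, whereas a frame given by a circuit adds exactly one.  In particular,
every fragment in the transfer theorem of~\cite{Sh26} is now known to be complete
for a specific complexity class.

\paragraph{Open problems.}  For $k\ge3$, two extensions of $\FL^k$ are known to
have satisfiability problems in $(k-1)$-$\NEXP$: the adjacent fragment with
equality~\cite{BKP25} and the fluted fragment with periodic
counting~\cite{Ko25}.  Theorem~\ref{thm:lower} makes both $(k-2)$-$\NEXP$-hard,
but we have not closed the remaining gap of one exponential.
Lemma~\ref{lem:recolour} does not apply to them as it stands, since it recolours
the pairs $\langle a,b\rangle$ and $\langle b,a\rangle$ independently and does not
preserve residues.  Also, Section~\ref{sec:succinct} uses branching frames, and
so does not determine the complexity for more restricted succinct families, such
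as linear orders whose length is given in binary.

\end{document}
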